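\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Harmonic maps from higher-rank symmetric spaces]{Harmonic maps from higher-rank symmetric spaces to the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A continuous map on the distinguished boundary of a product of hyperbolic spaces, of any dimensions, is shown to be the boundary value of a harmonic map to the hyperbolic space that is proper only at the corner if and only if it is nonconstant on every slice. The corresponding criterion is proved for all higher-rank symmetric spaces of noncompact type, with data on the Furstenberg boundary.
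\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the asymptotic Dirichlet problem for harmonic maps whose domain has rank at least two. In rank one the problem has a long history. Li and Tam \cite{LT1,LT2,LT3} solved it between hyperbolic spaces for $C^1$ data with nowhere vanishing differential; see also Akutagawa \cite{Ak} and Donnelly \cite{Do}. Markovi\'c \cite{Ma} and Benoist and Hulin \cite{BH} treated the boundary values of quasi-isometries, and Riestenberg and Smillie \cite{RS} gave a general criterion for a coarse Lipschitz map to be at bounded distance from a harmonic map. Beyond the coarse Lipschitz class, Kalaj and Zhong \cite{KZ} recently extended every continuous weakly monotone circle map of degree $\pm1$ to a harmonic diffeomorphism of the hyperbolic disk $D$.

The problem in higher rank was formulated by Akutagawa and Matsumoto \cite{AM}. They proved that a $C^\infty$ map $\partial D\times\partial D\to\partial B^{n+1}$ whose two partial differentials never vanish extends to a harmonic map from the bidisk to the Poincar\'e ball $B^{n+1}$ that is ``proper only at the corner.'' Their argument is confined to two factors of dimension two. We remove the restrictions on the factors, the smoothness and the nondegeneracy, and obtain a necessary and sufficient condition.

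\begin{thm}\label{thm:product}
Let $X=B^{m_1+1}\times\dots\times B^{m_k+1}$ be a product of Poincar\'e balls, where $k\geq2$ and $m_\lambda\geq1$, and let $\angle X=\partial B^{m_1+1}\times\dots\times\partial B^{m_k+1}$. For a continuous map $\varphi\colon\angle X\to\partial B^{n+1}$, $n\geq1$, the following are equivalent.
\begin{enumerate}[(a)]
\item There is a map $u\in C^0(\overline X,\overline{B^{n+1}})$, smooth and harmonic in $X$, such that $u|_{\angle X}=\varphi$ and $u(\overline X\setminus\angle X)\subset B^{n+1}$.
\item Whenever all variables but one are fixed, $\varphi$ is a nonconstant function of the remaining one.
\end{enumerate}
\end{thm}

For instance, $\varphi$ may be nowhere differentiable, or constant on an open set.

Products were proposed in \cite{AM} as models for irreducible spaces of higher rank, and our proof covers these as well. For a symmetric space $X$ of noncompact type, let $\overline X$ be the maximal Satake compactification and let $\angle X\subset\overline X$ be the Furstenberg boundary. The space $\overline X$ is a disjoint union of symmetric spaces, which we call its \emph{faces}. The boundary of a face of rank one is a sphere in $\angle X$. For a product of balls, $\overline X$ is the product of the closed balls, and these spheres are the slices in (b). Thus Theorem \ref{thm:product} is a special case of the following.

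\begin{thm}\label{thm:main}
Let $X$ be a symmetric space of noncompact type of rank at least two. A continuous map $\varphi\colon\angle X\to\partial B^{n+1}$ has an extension as in \textup{(a)} if and only if it is nonconstant on the boundary of every face of rank one.
\end{thm}

If $X=\mathrm{SL}(3,\mathbb R)/\mathrm{SO}(3)$, the condition says that $\varphi$ is nonconstant on every circle of flags in $\mathbb{RP}^2$ with a common point or a common line.

We assert neither uniqueness nor boundary regularity beyond continuity, and for the data of \cite{AM} our solution need not be the one found there. Uniqueness among continuous extensions fails already in rank one \cite{LT2,LT3,KZ}. By \cite[Proposition 1.4]{AM}, for two factors and nondegenerate data there is no solution of class $C^2(\overline X)$ unless $m_1=m_2=1$.

The map is built face by face. Section \ref{sec:prelim} proves the necessity and reduces the existence to finding approximate solutions with integrable tension. These must depend continuously on the face, and must approach the convex hull of the nearby boundary values; the second property is what allows us to pass from one rank to the next. They are constructed on faces of dimension two in Section \ref{sec:two}, and on all other faces in Section \ref{sec:higher}. Section \ref{sec:proof} completes the induction.

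Several ideas are borrowed. The harmonicity on faces and the plan of starting from them come from \cite{AM}. Correcting a map by the Green potential of its tension goes back to \cite{DW,LT1}. Section \ref{sec:two} uses a variant of Morse's parametrization of curves \cite{Mo}, and straightens a quasiconformal model in the spirit of Bishop \cite{Bi}. Successive changes of a boundary correspondence are also used, with different tools, in \cite{KZ}. Section \ref{sec:higher} uses the duality proof of Runge's theorem due to Lax \cite{La} and Malgrange \cite{Mal}.

\section{Preliminary observations}\label{sec:prelim}

Put $Y=B^{n+1}$. Let $b_\xi$ be the Busemann function of $\xi\in\partial Y$ that vanishes at $0$ and decreases toward $\xi$. Convex combinations in $\overline Y$ are taken in the Klein model, and $\conv A$ denotes the closed convex hull in $Y$ of $A\subset\partial Y$. We write $(w,z)\in\mathbb R\times\mathbb R^n$ for the point of height $e^w$ above $z$ in an upper half-space model. In the orthonormal frame $(\partial_w,e^w\partial_z)$, the tension field of $v=(w,z)$ is
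\begin{equation}\label{eq:tension}
\tau(v)=\bigl(\Delta w+e^{-2w}\abs{\nabla z}^2,\ e^{-w}(\Delta z-2\langle\nabla w,\nabla z\rangle)\bigr).
\end{equation}

We use the following standard facts about maps into $Y$. The Dirichlet problem with continuous data on a compact smooth domain has a unique solution \cite{Ha}. Locally bounded families of harmonic maps have locally bounded derivatives \cite{Ch}. Harmonic maps pull convex functions back to subharmonic functions. If $u$ is harmonic, then
\begin{equation}\label{eq:distance}
\Delta d(u,v)\geq-\abs{\tau(v)}
\end{equation}
weakly. This follows from the chain rule and the convexity of $d$, so it holds for every continuous $v\in W^{1,2}_{\mathrm{loc}}$ with locally integrable tension. On a symmetric space, nonnegative subharmonic functions satisfy the mean value inequality $f(x)\leq C\int_{B(x,1)}f$. Throughout, $\vartheta$ is a fixed smooth nondecreasing function equal to $0$ near $(-\infty,1]$ and to $1$ near $[2,\infty)$.

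We next recall the structure of $\overline X$ from \cite{BJ}. Write $X=G/K$ with $G$ connected and base point $o$. Let $\Pi$ be the set of simple roots and $H\colon X\to\overline{\mathfrak a^+}$ the Cartan projection. The group $G$ acts continuously on $\overline X$, and the functions $\alpha(H)$, $\alpha\in\Pi$, extend continuously to $\overline X$ with values in $[0,\infty]$. For $I\subset\Pi$, let $\cX_I$ be the set where exactly the roots in $I$ are finite. Then
\[
\cX_\Pi=X,\qquad\cX_\emptyset=\angle X,\qquad\overline{\cX_I}=\bigcup_{J\subset I}\cX_J.
\]
Let $M_IA_IN_I$ be the standard parabolic subgroup and $K_I=K\cap M_I$. The faces of type $I$ are the $K$-translates of $X_I=M_I/K_I\subset\cX_I$, and they have rank $\abs I$. The closure of a face $F$ is its own maximal Satake compactification, whose Furstenberg boundary is the connected manifold $\angle F=\overline F\cap\angle X$. The closed faces of type $I$ are the fibers $\overline{F_t}$ of a bundle
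\[
\overline{\cX_I}=K\times_{K_I}\overline{X_I}\longrightarrow T=K/K_I.
\]
We only use local trivializations given by $K$. They are isometric on the faces and preserve their base points. Finally, $\overline F$ is homeomorphic to a closed ball with interior $F$ \cite[Theorem 1.1]{KL}.

The next two lemmas apply equally to any face in place of $X$.

\begin{lem}\label{lem:translate}
Suppose that $x_i\in X$ converges to a point of a face $F$. Along a subsequence, there are isometries $g_i$ with $g_io=x_i$ that converge locally uniformly, as maps into $\overline X$, to a surjection $\pi\colon X\to F$ such that $\tau(u\circ\pi)=\tau(u)\circ\pi$ for smooth maps $u$ on $F$.
\end{lem}

\begin{proof}
Let $F$ have type $I$. By the Cartan decomposition we can take $g_i=k_ia_i'a_i$, where $k_i\in K$ and $a_i'\in M_I$ converge, $a_i\in A_I$, and $\alpha(\log a_i)\to\infty$ for $\alpha\notin I$. Write a point of $X$ as $\bar nmao$, with $\bar n$ in the opposite unipotent radical $\overline N_I$, $m\in M_I$ and $a\in A_I$. Since $a_i\bar na_i^{-1}\to1$, we have $a_i\bar nmao\to mK_I\in X_I$. The limit map is a Riemannian submersion onto $X_I$. Its fibers, the orbits of $\overline N_IA_I$, are minimal because $M_I$ preserves the Haar measure of $\overline N_I$. Hence it commutes with the tension operator.
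\end{proof}

\begin{lem}\label{lem:rho}
For small $\eps_0>0$, the function $\rho=\sum_{\alpha\in\Pi}e^{-\eps_0\alpha(H)}$ satisfies $e^{s\Delta}\rho\leq Ce^{-cs}\rho$ for $s\geq0$, where $c>0$.
\end{lem}

\begin{proof}
Take finitely many irreducible representations whose highest restricted weights $\varpi$ span $\mathfrak a^*$, with inner products making $K$ orthogonal and $\mathfrak a$ symmetric. Let $m_\varpi(k)=\langle ke,e\rangle$, where $e$ is a unit highest weight vector. The norm of $g\in G$ is $e^{\varpi(H(go))}$. Hence, for $a,a'\in\exp\overline{\mathfrak a^+}$ and $k\in K$,
\[
\log\abs{m_\varpi(k)}\leq\varpi\bigl(H(aka'o)-\log a-\log a'\bigr)\leq0.
\]
The $m_\varpi$ are nonzero analytic functions on $K$, so their small negative powers are integrable. For $\rho_\alpha=e^{-\eps_0\alpha(H)}$ this gives $\int_K\rho_\alpha(aka'o)\,dk\leq C\rho_\alpha(ao)\rho_\alpha(a'o)$. As the heat kernel is $K$-invariant,
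\[
e^{s\Delta}\rho_\alpha\leq C\,(e^{s\Delta}\rho_\alpha)(o)\,\rho_\alpha.
\]
When $s\to\infty$, the heat kernel based at $o$ concentrates where $H/s$ is close to a fixed vector of the open chamber \cite{AS}. Thus $e^{s\Delta}\rho_\alpha\leq\rho_\alpha/2$ for some $s$, and we iterate.
\end{proof}

We fix $\eps_0$ that works for all faces. The function $\rho$ is continuous on $\overline X$, vanishes exactly on $\angle X$, and restricts on each face to the corresponding function of that face.

\begin{prop}\label{prop:necessary}
If $u$ is as in \textup{(a)}, then $u$ is harmonic on every face of positive rank, and $\varphi$ is nonconstant on the boundary of every face of rank one.
\end{prop}

\begin{proof}
In Lemma \ref{lem:translate}, the harmonic maps $u\circ g_i$ converge locally uniformly in $Y$ to $u\circ\pi$. So $u|_F$ is harmonic. Suppose that $F$ has rank one and $\varphi=\xi$ on $\partial F$. For any half-space $Q$ whose closure is a neighborhood of $\xi$, the subharmonic function $d(u,Q)$ has compact support in $F$, and therefore vanishes. This is impossible, since these half-spaces have empty intersection.
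\end{proof}

From now on $\varphi$ satisfies the condition of Theorem \ref{thm:main}. It is then nonconstant on $\angle F$ for every face $F$ of positive rank. Extend it to a continuous map $\tilde\varphi\colon\overline X\to\mathbb R^{n+1}$ and put $\Phi=(\tilde\varphi,\rho)$. Fix a type $I\neq\emptyset$. For $x,x'$ in the same closed face $\overline F$ of this type, define
\begin{align*}
\delta(x,x')&=\inf\{\diam\Phi(\gamma):\gamma\text{ is a path in }\overline F\text{ from }x\text{ to }x'\},\\
\cC_\eps(x)&=\conv\{\varphi(a):a\in\angle F,\ \delta(x,a)<\eps\}.
\end{align*}
Then $\delta$ is a pseudodistance on each closed face. It is jointly continuous, also as the face varies, because the closed faces are balls. We have $\delta(x,a)\geq\rho(x)$ for $a\in\angle F$. Following a path in $\angle F$ until $\varphi$ first changes by a given small amount, we see that
\begin{equation}\label{eq:second}
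\text{for $a\in\angle F$ and $\eps>0$ there is $a'\in\angle F$ with $\delta(a,a')<\eps$ and $\varphi(a')\neq\varphi(a)$.}
\end{equation}
In particular $\cC_\eps(x)$ is nonempty when $\rho(x)$ is small. Enlarging the type $I$ can only enlarge $\cC_\eps(x)$.

Tension fields, balls and integrals on $\cX_I$ are always taken along the faces.

\begin{dfn}\label{dfn:approx}
A continuous map $v\colon\cX_I\to Y$ is \emph{controlled} if, for every $\eps>0$, we have $d(v(x),\cC_\eps(x))\to0$ as $\rho(x)\to0$. It is an \emph{approximate solution} if the following hold.
\begin{enumerate}[(i)]
\item On each face $F_t$ it lies in $W^{1,2}_{\mathrm{loc}}$, and $\int_{F_t}\abs{\tau(v)}$ is bounded in $t$. Moreover $\int_{F_t\setminus B_R}\abs{\tau(v)}\to0$ uniformly in $t$ as $R\to\infty$, where $B_R$ is the ball about the base point.
\item For every $\eps>0$, we have $\int_{B(x,1)}d(v(x'),\cC_\eps(x'))\,dx'\to0$ as $\rho(x)\to0$.
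\end{enumerate}
\end{dfn}

The hyperbolic $1$-neighborhood of $\cC_\eps(x)$ lies within Euclidean distance $C\eps$ of $\tilde\varphi(x)$. Hence a controlled map tends to $\varphi$ at $\angle X$.

\begin{prop}\label{prop:correct}
For any approximate solution $v$ there is a controlled map $u\colon\cX_I\to Y$, harmonic on each face, such that $\int_{B(x,1)}d(u,v)\to0$ as $x$ leaves the compact subsets of $\cX_I$.
\end{prop}

\begin{proof}
Let $u^R$ be harmonic on $B_R\subset F_t$ and equal to $v$ on $\partial B_R$. It depends continuously on $t$ by the maximum principle. By \eqref{eq:distance}, $d(u^R,v)$ is at most the potential of $\abs{\tau(v)}$ with respect to the Green function $\cG$ of $F_t$. The integral $\int_{B(x,1)}\cG(\cdot,x')$ is bounded and tends to zero as $d(x,x')\to\infty$. So (i) gives a function $e(r)\to0$, independent of $t$ and $R$, such that
\[
\int_{B(x,1)}d(u^R,v)\leq e(r)\qquad\text{for }x\in\partial B_r,\ r\leq R-1.
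\]
For $R'>R$, the mean value inequality yields $d(u^R,u^{R'})\leq Ce(R-1)$ on $\partial B_{R-1}$, and hence on $B_{R-1}$. Therefore $u^R$ converges locally uniformly on $\cX_I$ to a continuous map $u$, harmonic on each face, with the same integral bound.

By Lemma \ref{lem:translate}, $\diam\Phi(B(x,1))\to0$ as $\rho(x)\to0$. Thus $\cC_\eps(x')\subset\cC_{2\eps}(x)$ for $x'\in B(x,1)$ when $\rho(x)$ is small. Now (ii) and the mean value inequality for $d(u(\cdot),\cC_{2\eps}(x))$ show that $u$ is controlled.
\end{proof}

\section{Approximate solutions on faces of dimension two}\label{sec:two}

In this section the faces of type $I$ are hyperbolic planes. Then $\overline{\cX_I}\to T$ is a disk bundle with structure group $\mathrm O(2)$. We denote its boundary $\angle X$ by $S$ and give each circle $S_t$ length one. Our aim is the following.

\begin{prop}\label{prop:two}
If the faces of type $I$ have dimension two, there is an approximate solution on $\cX_I$.
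\end{prop}

We shall make the map run quickly along geodesic rays on a system of thin half-strips, and be harmonic in between. The defect along the edge of a half-strip is then almost tangent to the ray, and can be removed by changing the conformal structure inside the half-strip. The first two lemmas select the rays.

\begin{lem}\label{lem:morse}
There are a bundle $S'\to T$ of circles of length one, a continuous fiberwise weakly monotone map $\psi\colon S\to S'$ of degree one, and a continuous map $\beta\colon S'\to\partial Y$, such that $\varphi=\beta\circ\psi$ and $\diam\beta(J)\geq c_0\abs J$ for every arc $J\subset S'_t$, where $c_0>0$.
\end{lem}

\begin{proof}
In a local trivialization regard $\varphi_t$ as a map on $[0,1]$, and put
\[
V_k(\theta)=\max_{0\leq\theta_0\leq\dots\leq\theta_k\leq\theta}\sum_{i=1}^k\abs{\varphi_t(\theta_i)-\varphi_t(\theta_{i-1})},\qquad V=\sum_{k\geq1}2^{-k}V_k.
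\]
The function $V$ is continuous in $(\theta,t)$. If $e=\diam\varphi_t([\theta,\theta'])$, then
\[
0\leq V_k(\theta')-V_k(\theta)\leq ke,\qquad V_{k+2}(\theta')\geq V_k(\theta)+e.
\]
If $V(\theta)=V(\theta')$, it follows that $V_{k+2}(\theta)\geq V_k(\theta)+e$ for all $k$. Since $V_k=o(k)$ by uniform continuity, this forces $e=0$. Thus the measure $dV$ gives an arc $J\subset S_t$ mass at most $4\diam\varphi(J)$, and mass zero only if $\varphi$ is constant on $J$. Both properties survive a partition of unity on $T$. The total masses are then bounded below, and we normalize them to one. Let $\psi$ collapse the arcs of mass zero, and use the measure as arclength on the quotient.
\end{proof}

\begin{lem}\label{lem:marks}
There are integers $q,g_0\geq2$, a constant $c_1>0$, and continuous local sections $j$ of $S'$, with the following properties. Each $j$ has a generation $g(j)\geq1$ and a continuous weight $\kappa_j\colon T\to[0,1]$ supported in its domain, and each generation is finite. Call $j$ active at $t$ if $t\in\supp\kappa_j$. Then, for every $t$:
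\begin{enumerate}[(i)]
\item distinct active sections $i,j$ of generation at most $g$ are at distance at least $q^{-g}/10$ in $S'_t$, and $\abs{\beta(i)-\beta(j)}\geq c_1^g$;
\item for $g\geq g_0$, every arc of length $q^{g_0-g}$ contains a point $j(t)$ with $g(j)\leq g$ and $\kappa_j(t)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N=\dim T$ and $q=2^{N+6}$. Cover $T$ by compact sets $T_1,\dots,T_L$ lying in trivializing open sets $U_1,\dots,U_L$. To construct generation $g$, work over $U_l$ with $l\equiv g\pmod L$. Cut the circle into $q^{g-1}$ equal blocks, and each block into $q$ equal slots. We treat the blocks one after another. In a given block select $2^{N+1}-1$ even-numbered slots, and give $2^k$ of them the color $k$, for $0\leq k\leq N$. Each selected slot will carry one section, so there will be fewer than $q^g$ sections up to generation $g$.

Fix $t_0\in T_l$. By (i), at most one active section of an earlier generation comes within $q^{-g}/10$ of a given slot. So each selected slot contains an arc of length $q^{-g}/4$ at distance more than $q^{-g}/10$ from all active sections constructed so far. Its image under $\beta$ is connected and has diameter at least $c_0q^{-g}/4$. If $c_1$ is small, this image cannot be covered by $q^g$ balls of radius $4c_1^g$. We can therefore choose a point in each of these arcs so that their $\beta$-values are more than $4c_1^g$ away from each other and from those of the earlier active sections. The same points work for $t$ in a neighborhood of $t_0$.

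Cover $T_l$ by compact sets $Z_0,\dots,Z_N$, each of which is a finite disjoint union of compact sets lying in such neighborhoods. (Take a fine triangulation of $T$, and for $Z_k$ use the closed stars, in the second barycentric subdivision, of the barycenters of $k$-simplices.) For a slot of color $k$, the chosen points define a section $j$ over $Z_k$. Extend it continuously to $U_l$ with values in the slot.

Let $Z(j)\subset Z_k$ be the compact set where $\beta(j)$ is at least $2c_1^g$ away from the values of all sections of smaller color in the block. At a point of $Z_k$, each of these $2^k-1$ sections excludes at most one of the $2^k$ sections of color $k$. Hence the sets $Z(j)$ cover $T_l$. The inequalities in (i) are strict on $Z(j)$ for $j$ and an earlier active section, and on $Z(i)\cap Z(j)$ for two sections of the block. So (i) is preserved if $\kappa_j$ equals one on $Z(j)$ and is supported close enough to it. Finally, (ii) holds with $g_0=L+1$.
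\end{proof}

On $\Sigma_t=[0,\infty)\times S'_t$, with coordinates $(s,x)$, we consider metrics $ds^2+\nu^2dx^2$. Fix a small $\eta>0$, depending on $q$ and $g_0$. A smooth function $\nu$ is \emph{admissible} if $\nu(0,\cdot)=\eta^{-2}$, $\partial_s\nu>0$, $\nu\to\infty$ as $s\to\infty$, and all derivatives of $\log\nu$ of orders one to three along $\partial_s$ and $\nu^{-1}\partial_x$ are at most $\eta$ in absolute value. The metric is then almost Euclidean on balls of any radius fixed before $\eta$.

\begin{prop}\label{prop:model}
To each $t$ and each admissible $\nu$ one can assign a continuous map $v\in W^{1,2}_{\mathrm{loc}}(\Sigma_t,Y)$, equal to $0$ near $s=0$, and a measurable conformal structure $\mathfrak c$, with the following properties.
\begin{enumerate}[(i)]
\item The dilatation of $\mathfrak c$ relative to $ds^2+\nu^2dx^2$ is bounded independently of $(t,\nu)$.
\item With respect to $\mathfrak c$, the tension is integrable and $\int_{s\geq s_0}\abs{\tau(v)}\leq Ce^{-s_0}$, with $C$ independent of $(t,\nu)$.
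\item For the $C^\infty_{\mathrm{loc}}$ topology on $\nu$, both $v$ and $\mathfrak c$ depend continuously on $(t,\nu)$, the former locally uniformly and the latter locally in measure.
\item For $\eps>0$, the distance from $v(s,x)$ to $\conv\beta([x-\eps,x+\eps])$ tends to zero as $s\to\infty$, uniformly in $x$ and on compact families of pairs $(t,\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the half-strips.} Fix a closed convex set $E\subset\mathbb R^2$ with smooth boundary, symmetric about the first axis, such that
\[
[0,\infty)\times[-\tfrac1{10},\tfrac1{10}]\subset E\subset[-\tfrac1{10},\infty)\times[-\tfrac1{10},\tfrac1{10}].
\]
We write $j$ for $j(t)$. Whenever $\kappa_j(t)>0$, put $\xi_j=\beta(j)$ and
\begin{gather*}
s_j=\kappa_j(t)^{-1}\min\{s\geq1:\nu(s,j)\geq10q^{g(j)}\},\\
r=\nu(s,j)(x-j),\qquad E_j=\{(s-s_j,r)\in E\}.
\end{gather*}
Set $s_j=\infty$ otherwise. Then $s_j$ is continuous in $(t,\nu)$, since $\partial_s\nu>0$. By Lemma \ref{lem:marks}, the half-strips $E_j$ are at distance at least $1/2$ from each other and from $\{s=0\}$, and every ball of radius $R_0=100q^{g_0+1}$ meets at least two of them. Since $\nu\leq\eta^{-2}e^{\eta s}$, the same lemma gives
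\begin{equation}\label{eq:separation}
\abs{\xi_i-\xi_j}\geq e^{-C(1+s_0)}\qquad\text{if $i\neq j$ and both $E_i$ and $E_j$ meet $\{s\leq s_0\}$.}
\end{equation}

Let $\Omega$ be the complement of the half-strips in $\{s>0\}$. Put $h=\Lambda e^{\mu s}$, where $\mu$ will be chosen small and then $\Lambda$ large. In Steps 1 and 2, the constants $c,C$ do not depend on $t,\nu,\mu,\Lambda$. With probability bounded below, Brownian motion hits a half-strip before moving a distance $2R_0$. So the probability that it moves a distance $R$ inside $\Omega$ is at most $Ce^{-cR}$. For small $\mu$, it follows that the Poisson integral $P[f]$ on $\Omega$ is defined for $f=O(h)$, that $P[h]\leq Ch$, and that $f\leq P[f]$ for subharmonic functions $f=O(h)$ continuous on $\overline\Omega$.

Let $\gamma_j$ be the unit speed geodesic with $\gamma_j(0)=0$ and $\gamma_j(\infty)=\xi_j$. There is a unique harmonic map $v\colon\Omega\to Y$ such that
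\[
v=\gamma_j(h)\text{ on }\partial E_j,\qquad v=0\text{ on }\{s=0\},\qquad d(0,v)=O(h).
\]
Indeed, solve on an exhaustion of $\overline\Omega$, with data satisfying $d(0,\cdot)\leq h$ on the artificial boundary. Convergence and uniqueness follow from \eqref{eq:distance} and the exponential bound above. We have $d(0,v)\leq Ch$. The subharmonic function $d(v,\gamma_j(P[h]))$ vanishes on $\partial E_j$, and so grows at most linearly from it. With the interior gradient estimate this bounds $\abs{dv}$ up to $\partial E_j$, and linear elliptic theory gives $C^{1,1/2}$ bounds. The same applies at $s=0$. These bounds are locally uniform in $(t,\nu)$. By uniqueness, $v$ depends continuously on $(t,\nu)$, locally in $C^1$ up to the boundary.

\emph{Step 2: estimates near $E_j$.} Write $v=(w,z)$ in coordinates with $\gamma_j(w)=(w,0)$. Let $\mathbf n$ be the unit normal of $\partial E_j$ pointing into $\Omega$. We claim that
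\begin{gather}
ch\leq-\partial_{\mathbf n}w\leq Ch\quad\text{on }\partial E_j,\label{eq:flux}\\
e^{-w}\abs z\leq Ce^{-c\sqrt h}\quad\text{on a collar of }\partial E_j\text{ of fixed width.}\label{eq:align}
\end{gather}
Fix $p_0\in\partial E_j$ and put $h_0=h(p_0)$. The function $w$ is superharmonic, equals $h$ on $\partial E_j$, and satisfies $\abs w\leq h$ on $\partial\Omega$. Hence $w\geq P[w]\geq h_0(1-Cd(\cdot,p_0))$ near $p_0$. This proves the upper bound in \eqref{eq:flux}, and shows that $w\geq3h/4$ on a collar of fixed width, which we take less than $1/10$.

For the lower bound, let $Q$ be the half-space $\{\abs z^2+e^{2w}\leq e^{h_0}\}$. Then $d(v,Q)\geq w-h_0/2$, with equality at $p_0$. Since $Q$ contains $B(0,h_0/2)$, we have $d(v,Q)\leq f:=(h-h_0/2)_+$ on $\partial\Omega$. Let $\Gamma$ be the part of $\partial\Omega\setminus\partial E_j$ within distance $2R_0$ of $p_0$. On $\Gamma$ we have $f\geq h_0/4$ for small $\mu$, and $v\in Q$ for large $\Lambda$ by \eqref{eq:separation}. Therefore
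\[
w-h_0/2\leq P[f]-\tfrac14h_0P[1_\Gamma],
\]
with equality at $p_0$. The function $f-h_0/2$ is bounded in absolute value by $h_0(e^{\mu d(\cdot,p_0)}-1)$, and its $C^2$ norm near $p_0$ is at most $C\mu h_0$. So $\abs{\partial_{\mathbf n}P[f](p_0)}\leq C\mu h_0$. The components of $\partial\Omega$ are uniformly smooth and separated, and a second component lies within $R_0$ of $p_0$. Hence Harnack's inequality and Hopf's lemma give $\partial_{\mathbf n}P[1_\Gamma](p_0)\geq c$. Taking $\mu$ small proves \eqref{eq:flux}.

Now let $p$ lie in the collar, and put $s_0=s(p)+\sqrt{h(p)}$. By \eqref{eq:separation}, $v$ maps $\partial\Omega\cap\{s\leq s_0\}$ into the convex cylinder $\{\abs z\leq e^{C(1+s_0)}\}$. On the rest of $\partial\Omega$ its distance from this cylinder is at most $h$. The exponential bound shows that $v(p)$ is within $Ch(p)e^{-c\sqrt{h(p)}}$ of the cylinder. For large $\Lambda$ we have $C(1+s_0)\leq h(p)/4$, whereas $w(p)\geq3h(p)/4$. This gives \eqref{eq:align}. We now fix $\mu$ and $\Lambda$.

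\emph{Step 3: the conformal structure.} Extend $v$ to $E_j$ by $(w,z)=(h,0)$. Orient $E_j$ by $(s,r)$, and let $W$ be a primitive along $\partial E_j$ of the form $*dw$ computed from the side of $\Omega$. By \eqref{eq:flux}, $W$ increases at a rate comparable to $h$ as we come in along the edge $r<0$, turn around the tip, and go out along the edge $r>0$.

Cut off a cap $E_j\cap\{s\leq s_*\}$ of fixed shape, whose curved boundary is a graph over $r$ with bounded slope. Extend $W$ to the cap independently of $s$. For $s\geq s_*$, let $\hat r\in[-1,1]$ be the rescaled coordinate $r$ on the cross-section, and put
\[
W(s,\hat r)=W(s_*,\hat r)+\sum_\pm\frac{1\pm\hat r}2\bigl(W(s,\pm1)-W(s_*,\pm1)\bigr).
\]
On the cap we have $\partial_rW\geq ch$, and beyond it $\partial_rW\geq c\bigl(h(s_*)+\int_{s_*}^sh\bigr)\geq ch$. Also $\abs{dW}\leq Ch/\mu$ and $dw=\mu h\,ds$. Thus $dw^2+dW^2$ has uniformly bounded dilatation on $E_j$. Let $\mathfrak c$ be its conformal class on each $E_j$, and the original class on $\Omega$. This gives (i).

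For $\mathfrak c$ we have $*dw=dW$ on $E_j$, and the tangential parts of $*dw$ from the two sides of $\partial E_j$ agree. Hence $d{*}dw$ vanishes in $E_j$ and has no mass on $\partial E_j$.

Replace $z$ by $\zeta z$, where $\zeta$ is a cutoff of fixed shape in the coordinates $(s-s_j,r)$, equal to $0$ near $E_j$ and to $1$ outside the inner half of the collar. The original $z$ solves $\operatorname{div}(e^{-2w}\nabla z)=0$ and vanishes on $\partial E_j$. Caccioppoli's inequality and \eqref{eq:align} give $\int e^{-2w}\abs{\nabla z}^2\leq Ce^{-c\sqrt h}$ on each unit length of the inner half of the collar. Moreover $\abs{\nabla w}\leq Ch$ on $\supp\nabla\zeta$, by Cheng's gradient estimate \cite{Ch}. By \eqref{eq:tension}, the new map satisfies $\int\abs{\tau(v)}\leq Ce^{-c\sqrt h}$ on each unit ball. Finally, cut $v$ off to $0$ across $1/10\leq s\leq1/2$, which adds a bounded amount of tension. Since $\nu\leq\eta^{-2}e^{\eta s}$, we obtain (ii). Property (iii) follows from Step 1 and the construction.

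\emph{Step 4: proof of \textup{(iv)}.} By \eqref{eq:align} we may disregard the cutoffs. On a compact family, $\nu\to\infty$ uniformly by Dini's theorem. So there is $s_0$ such that, for every $x$, there are sections $j_-\in(x-\eps,x-\eps/2)$ and $j_+\in(x+\eps/2,x+\eps)$ with $s_{j_\pm}\leq s_0$. Let $\cC=\conv\beta([x-\eps,x+\eps])$, and consider the part of $\Omega$ in $(s_0,\infty)\times(j_-,j_+)$. It is bounded by $\{s=s_0\}$ and by half-strips $E_j$ with $j\in[j_-,j_+]$. On the former, $d(v,\cC)$ is uniformly bounded. On $E_j$ it is at most $e^{C(1+s)-h}$ by \eqref{eq:separation}, because $\cC$ contains a geodesic joining $\xi_j$ to one of $\xi_{j_\pm}$. Subharmonicity and the exponential bound of Step 1 finish the proof.
\end{proof}

Uniformizing $\mathfrak c$ changes the parametrization of the boundary, and it remains to compensate for this. In each disk use the conformal coordinates $(\theta,y)\in S_t\times(0,1]$, where $e^{-2\pi y}$ is the Euclidean radius. A \emph{chart} is a family of diffeomorphisms
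\[
\Theta_t=(s,x)\colon S_t\times(0,1]\to\Sigma_t,
\]
continuous in $t$ in $C^\infty_{\mathrm{loc}}$, such that the angle between $\nabla s$ and $\nabla x$ lies in $[\pi/4,3\pi/4]$ and $\nu=\abs{\nabla s}/\abs{\nabla x}$ is admissible. Charts are uniformly quasiconformal onto $ds^2+\nu^2dx^2$.

All maps $S\to S'$ below come with a lift to the universal covers of the fibers, specified by its difference from a lift of $\psi$. Convex combinations and fiberwise convolutions refer to these lifts. Let $\chi\colon S\to S'$ be a $C^\infty$-continuous family of diffeomorphisms. We say that a chart \emph{ends with} $\chi$ if, for all small $y$, we have $x=\chi(\theta)$ and $ds=-dy/(\eps y)$ with a constant $0<\eps\leq\eta^2$.

\begin{lem}\label{lem:steer}
Suppose that a chart ends with $\chi$, and let $\chi'$ be another such family of diffeomorphisms. The chart can be changed in an arbitrarily thin annulus $\{y<y_0\}$ so that it ends with $\chi'$, and so that $x(\theta,y)$ lies between $\chi(\theta)$ and $\chi'(\theta)$ in this annulus.
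\end{lem}

\begin{proof}
Take a finite smooth partition of unity $\{\zeta_l\}$ on $S$, each member supported in the product of an open half circle and a trivializing open set. Add the terms $\zeta_l(\chi'-\chi)/M$ to $\chi$ one at a time, running $M$ times through all $l$. For large $M$, all the intermediate maps are diffeomorphisms. So we may assume that $\chi'-\chi$ has compact support in $(0,1/2)\times U$, with $U$ trivializing.

For small $a>0$, put $x=\chi'+\vartheta(y/a)(\chi-\chi')$ on $\{y\leq4a\}$. Since $\partial_\theta x>0$, the gradient lines of $x$ are graphs over $\theta$. Follow the gradient line from $(0,\tilde y)$ up to $\theta=1/2$. Over $[1/2,1]$, return to the height $\tilde y$ by a convex combination with a fixed cutoff. The returning part has slope $O(a)$, and there the level curves of $x$ are vertical. These closed curves foliate the annulus and define a smooth function $\tilde y$. It equals $y$ outside $\{a<y<2a\}$, and its level curves meet those of $x$ at angles at least $\pi/4$.

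Define $s$ by $ds=-d\tilde y/\ell(\tilde y)$, keeping its old values for $y\geq4a$, where
\[
\ell(y)=\eps y\,\vartheta(y/a-1)+\eps'\ell_1(y).
\]
Here $\ell_1\geq0$ is smooth, equals $y$ near $0$, vanishes for $y\geq4a$, and has $\ell_1'>0$ on $(0,3a]$. Put $\nu_0=\abs{\nabla\tilde y}/\abs{\nabla x}$. In the coordinates $(\tilde y,x)$,
\[
\nu=\nu_0/\ell,\qquad\partial_s=-\ell\,\partial_{\tilde y},\qquad\partial_s\log\nu=\ell'-\ell\,\partial_{\tilde y}\log\nu_0,
\]
and $\nu_0$ is independent of $\tilde y$ outside $[a,2a]$. Choose $\ell_1$ so that $\ell_1'/\ell_1>\max\abs{\partial_{\tilde y}\log\nu_0}$ on $[a,2a]$. Then $\partial_s\nu>0$ for small $\eps'$. On $(0,2a]$, all the derivatives in the definition of admissibility are $O(\eps')$. On $[2a,4a]$, they are at most $C\eps+O(a)+O(\eps')$, where $C$ depends only on $\vartheta$. Since $C\eps\leq C\eta^2<\eta/2$, it suffices to take first $a$ and then $\eps'$ small.
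\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Given a chart, pull back $v$ and $\mathfrak c$ from Proposition \ref{prop:model}. Extend them to the inner disk by $0$ and by the standard structure. The measurable Riemann mapping theorem gives a quasiconformal self-map $f_t$ of the closed disk that carries this structure to the standard one. We normalize it by $f_t(0)=0$ and $\int(f_t(\theta)-\theta)\,d\theta=0$ on the boundary. This also fixes a lift, and does not depend on the trivialization. Under a uniform bound on the dilatation, convergence in measure of the structures implies uniform convergence of the normalized maps \cite{AB}. Hence $f_t$ depends continuously on $t$ and on the chart.

Start with the chart $\Theta^0$ given by $s=-\eta^{-2}\log y$ and $x=\chi^0(\theta)=\theta+\int(\psi(\theta')-\theta')\,d\theta'$. Suppose that $\Theta^k$ ends with $\chi^k$ and has uniformizing maps $f^k$. Convolving $\psi\circ f^k$ with a heat kernel on the circles, we obtain a family of diffeomorphisms $\chi^{k+1}$ within $2^{-k}$ of it. Lemma \ref{lem:steer} gives a chart $\Theta^{k+1}$ ending with $\chi^{k+1}$. We make the change where $\Theta^k$ already has its final form, $y<2^{-k}$, and $s,\nu>k$.

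The charts $\Theta^k$ are eventually constant on compact sets, and their limit $\Theta$ is a chart. Let $f$ be its uniformizing maps. By continuity and the compactness of $T$, $f^k\to f$ uniformly. Hence $\chi^k\to\psi\circ f$, and the last assertion of Lemma \ref{lem:steer} gives
\begin{equation}\label{eq:match}
x(\theta,y)\to\psi(f_t(\theta))\qquad\text{uniformly as }y\to0.
\end{equation}

Consider the continuous family $v\circ\Theta_t\circ f_t^{-1}$. It satisfies Definition \ref{dfn:approx}(i), since $\int\abs\tau$ is conformally invariant. When $y$ is small, the point $p=f_t(\theta,y)$ is close to $a=f_t(\theta)\in S_t$, and $x(\theta,y)$ is close to $\psi(a)$ by \eqref{eq:match}. The preimage under $\psi$ of a short arc about $\psi(a)$ is an arc through $a$ on which $\varphi$ has small oscillation. So, given $\eps>0$, there is $\eps'>0$ such that $\conv\beta([x-\eps',x+\eps'])\subset\cC_\eps(p)$ for all small $y$. By Proposition \ref{prop:model}(iv), the family is controlled, and hence satisfies Definition \ref{dfn:approx}(ii).
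\end{proof}

\section{Approximate solutions on faces of higher dimension}\label{sec:higher}

Now let the faces of type $I$ have dimension at least three. Write $\cX=\cX_I$, and let $\cB=\overline\cX\setminus(\cX\cup\angle X)$, which is empty if $\abs I=1$. We assume that a continuous map $u\colon\cB\to Y$ is given, harmonic on each face and controlled on each $\cX_J\subset\cB$. A map on $\cX$ is called smooth if it is smooth along the faces and these derivatives are continuous on $\cX$.

\begin{prop}\label{prop:higher}
There is an approximate solution on $\cX$ that extends continuously to $\cB$ by $u$.
\end{prop}

We first hold a map in place by forces directed toward nearby boundary values. Then we push these forces out to the corner.

\begin{dfn}
A \emph{charge} is a pair $(f,a)$, where $a$ is a continuous section of $\angle X\to T$ over an open set $U$, and $f\geq0$ is a continuous function with compact support in $\cX|_U$. Its \emph{size} is $\max_{x\in\supp f}\delta(x,a)$.
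\end{dfn}

A charge of size $\sigma$ is supported in $\{\rho\leq\sigma\}$. So a sequence of charges whose sizes tend to zero is locally finite.

\begin{lem}\label{lem:pin}
There are a smooth controlled map $v\colon\cX\to Y$, extending continuously to $\cB$ by $u$, and charges $(f_i,a_i)$ whose sizes tend to zero, such that
\begin{equation}\label{eq:charges}
\tau(v)=\sum_if_i\,\nabla b_{\varphi(a_i)}(v).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: reference maps.} Extend $u$ to a continuous map $u_0\colon\cX\cup\cB\to Y$. For $x'\in\cX$, let $u_{x'}$ be the harmonic map on $B(x',2)$ with boundary values $u_0$. Put $u_1(x)=\int k(x,x')u_{x'}(x)\,dx'$, where $k$ is a smooth invariant probability kernel supported in $\{d\leq1\}$. If $x_i\in\cX$ tends to a point of $\cB$, apply Lemma \ref{lem:translate} in a local trivialization. The maps $u_0\circ g_i$ converge locally uniformly to the harmonic map $u\circ\pi$. By the maximum principle and interior estimates, $u_1\circ g_i$ converges to it in $C^2_{\mathrm{loc}}$. Thus $u_1$ extends continuously by $u$, and $\abs{\tau(u_1)}$ tends to zero at each point of $\cB$.

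Since $u$ is controlled, there is a smooth concave function $\omega$ on $(0,\infty)$, with $\omega'>0$ and $\omega(0+)=0$, such that
\[
\cC_{\omega(\rho(x))}(x)\neq\emptyset\ \text{ on }\cX\cup\cB,\qquad d\bigl(u(x),\cC_{\omega(\rho(x))}(x)\bigr)<\omega(\rho(x))\ \text{ on }\cB.
\]
Near any $x_0\in\cX\cup\cB$ we can therefore find finitely many local sections $a$ with $\delta(x,a)<\omega(\rho(x))$, and a convex combination of the points $\varphi(a)$, with constant coefficients, that lies in $Y$. If $x_0\in\cB$, we take this combination within $\omega(\rho)$ of $u_1$. If $x_0\in\cX$, we take the neighborhood relatively compact in $\cX$. Patch these combinations by a locally finite partition of unity on $\cX\cup\cB$ with compact supports. We obtain a smooth map $p\colon\cX\to Y$ with $d(p,u_1)<\omega(\rho)$ in a neighborhood of $\cB$. Interpolating between $u_1$ and $p$ gives a smooth map $\tilde u$ such that
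\[
\tilde u=u_1\text{ near }\cB,\qquad d(\tilde u,p)\leq\omega(\rho)\text{ on }\cX.
\]

\emph{Step 2: a barrier.} Use Lemma \ref{lem:rho} and the fact that $\log\rho$ is Lipschitz along the faces. A constant multiple $\hat\rho$ of $\int_0^\infty e^{s\Delta}\rho\,ds$ is then of class $C^2$ and satisfies $\rho\leq\hat\rho\leq C\rho$ and $\Delta\hat\rho=-c\rho$. For $m=\omega(\hat\rho)$ we get $\Delta m\leq-c\rho\,\omega'(C\rho)$. The right-hand side is continuous and negative on $\cX\cup\cB$. So there is a smooth function $\lambda\geq0$ on $\cX$, \emph{vanishing near $\cB$}, such that
\begin{equation}\label{eq:lambda}
\lambda\sinh m-\abs{\tau(\tilde u)}>2\Delta m.
\end{equation}

We also note a Liouville property. Let $f\geq0$ be subharmonic on a face of type $I$, and suppose that $f\leq4\omega(C\rho')$, where $\rho'$ is $\rho$ or a limit $\rho\circ\pi$ of its translates. By Jensen's inequality and Lemma \ref{lem:rho}, $f\leq e^{s\Delta}f\leq4\omega(C'e^{-cs})$ for all $s$. Hence $f=0$.

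\emph{Step 3: the equation.} Let $V(x,\cdot)=\cosh d(p(x),\cdot)$, which is a smooth convex function on $Y$. We solve
\begin{equation}\label{eq:potential}
\tau(v)=\lambda\nabla V(v)
\end{equation}
on $B_R$, with $v=\tilde u$ on $\partial B_R$. To do so, multiply $\lambda$ by a parameter in $[0,1]$ and use the continuity method, starting from the harmonic map $v_0$. The linearization is invertible by convexity and nonpositive curvature. The maximum principle confines $v$ to a ball containing the values of $p$ and $\tilde u$ on $B_R$, so $\tau(v)$ is bounded. Comparison with $v_0$ through \eqref{eq:distance} bounds $\abs{dv}$ on $\partial B_R$. The inequalities
\begin{equation}\label{eq:bochner}
\Delta\abs{dv}^2\geq-C(\abs{dv}^2+1),\qquad\Delta d(0,v)^2\geq2\abs{dv}^2-C,
\end{equation}
of which the first is Bochner's formula, then bound $\abs{dv}$ inside. Linear theory gives the higher estimates.

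We claim that
\begin{equation}\label{eq:barrier}
d(v,\tilde u)\leq2m.
\end{equation}
Consider a point where $d(v,\tilde u)>2m$. Along the unit speed geodesic from $\tilde u$ to $v$, the function $V$ has the form $A\cosh(\,\cdot-s_0)$ with $A\geq1$ and $\abs{s_0}\leq m$. Its derivative at $v$ is therefore at least $\sinh m$. The chain rule and \eqref{eq:lambda} give $\Delta d(v,\tilde u)>2\Delta m$ there. This excludes a positive maximum of $d(v,\tilde u)-2m$.

By \eqref{eq:barrier}, \eqref{eq:bochner} and the mean value inequality, the derivatives of $v$ are locally bounded independently of $R$ and $t$. Letting $R\to\infty$, we obtain a solution of \eqref{eq:potential} and \eqref{eq:barrier} on each face. The distance between two solutions is subharmonic because $V$ is convex, so the solution is unique by the Liouville property. Uniqueness and the local bounds imply that $v$ is smooth on $\cX$. It is controlled because $d(v,p)\leq3m$.

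Let $x_i\in\cX$ tend to $x\in\cB$, and take $g_i$ as before. On each compact set, $v\circ g_i$ is harmonic for large $i$, since $\lambda$ vanishes near $\cB$. By \eqref{eq:barrier}, a subsequence converges to a harmonic map within distance $2\omega(C\rho\circ\pi)$ of $u\circ\pi$. The Liouville property shows that the limit is $u\circ\pi$. Hence $v(x_i)\to u(x)$.

Finally, $\cosh d$ is bilinear in the hyperboloid model. So if $p=\sum c_l\xi_l$ in the Klein model, then $V=(1-\abs p^2)^{-1/2}\sum c_le^{b_{\xi_l}}$. Thus \eqref{eq:potential} has the form \eqref{eq:charges}. The coefficients have compact support in $\cX$, since $\lambda$ vanishes near $\cB$. The sizes tend to zero, since only finitely many supports of the partition of unity meet a given set $\{\rho\geq r\}$.
\end{proof}

The next lemma moves one charge. It is stated in a trivialization $F\times U$, and it is the only place where $\dim F\geq3$ is used.

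\begin{lem}\label{lem:move}
Let $v\colon F\times U\to Y$ be smooth. Let $\xi(t)$ and $\xi'(t)$ be the ideal points $\infty$ and $0$ of upper half-space coordinates that depend continuously on $t\in U$. Let $O\subset\Omega\Subset F$ be nonempty open sets with $\Omega$ connected, let $0\leq f\in C_c(\Omega\times U)$, and let $Z$ be a vector field on $Y$ depending continuously on $(x,t)$.

For every $\eps>0$ there are a smooth map $v'$, functions $0\leq f',f''\in C_c(O\times U)$, and a function $e\geq0$ with $\sup_t\int e\leq\eps$, such that $v'=v$ and $e=0$ outside a compact subset of $\Omega\times U$, and
\begin{enumerate}[(i)]
\item $\abs{\tau(v')-(f'\nabla b_\xi+f''\nabla b_{\xi'}+Z)(v')}\leq\abs{\tau(v)-(f\nabla b_\xi+Z)(v)}+e$;
\item $d(v',\cC)\leq d(v,\cC)+e$ at each $(x,t)$, for every closed convex set $\cC$ containing the geodesic from $\xi(t)$ to $\xi'(t)$.
\end{enumerate}
\end{lem}

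\begin{proof}
``Small'' will mean arbitrarily small in $L^1(F)$, uniformly in $t$. For the Green function $\cG$ of $F$, put $k_L=L^{-1}\vartheta'(\cG/L)\abs{\nabla\cG}^2$. This kernel has integral one, because the flux of $\cG$ through its level sets is one. It is symmetric, because any two points are interchanged by an isometry. So $k_L$ is an approximate identity as $L\to\infty$. We make four successive choices.

First take $L_1$ large, and approximate the convolution of $f$ with $k_{L_1}$ by a Riemann sum. This gives finitely many points $x_i\in\Omega$ and functions $0\leq c_i\in C_c(U)$ such that $f-\sum c_ik_{L_1}(x_i,\cdot)$ is small. Here $\sum c_i$ is bounded in terms of $f$.

Second, take a connected finite union $\Gamma\subset\Omega$ of smooth arcs that contains the $x_i$ and meets $O$. The Green potential $P$ of its arclength tends to infinity at $\Gamma$, since $\dim F\geq3$. For $\zeta_0=\vartheta(P/L_2)$, the coarea formula gives
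\[
\int(\abs{\Delta\zeta_0}+\abs{\nabla\zeta_0}^2)=O(1/L_2),
\]
and $\supp\zeta_0$ shrinks to $\Gamma$ as $L_2\to\infty$. Take $L_2$ large, and let $N$ be a connected open neighborhood of $\Gamma$ on which $\zeta_0=1$. Let $\zeta$ be the product of $\zeta_0$ and a fixed cutoff in $C_c(U)$ that equals one on the projection of $\supp f$.

Third, take $L_3>2L_1$ so large that each $k_{L_3}(x_i,\cdot)$ is supported in $N$. Put
\[
\phi=\sum_ic_i\int_0^{\cG(x_i,\cdot)}\bigl(\vartheta(r/L_1)-\vartheta(r/L_3)\bigr)\,dr.
\]
This function is smooth and nonnegative, has compact support in $\Omega\times U$, and satisfies $\Delta\phi=\sum c_i(k_{L_1}-k_{L_3})(x_i,\cdot)$. Both $\phi$ and $\nabla\phi$ are small for large $L_1$, regardless of the later choices, because $\cG$ is locally in $W^{1,1}$. Moreover,
\begin{equation}\label{eq:cross}
\int e^{-2\phi}\abs{\nabla\phi}^2=\frac12\int e^{-2\phi}\Delta\phi\leq\frac12\sum c_i.
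\end{equation}

Fourth, $\Delta C_c^\infty(N)+C_c^\infty(N\cap O)$ is dense in $L^1(N)$. Indeed, a bounded function that annihilates it is harmonic and vanishes on $N\cap O$, so it is zero. Choose $\psi_i\in C_c^\infty(N)$ and $g_i\in C_c^\infty(N\cap O)$ such that $\Delta\psi_i-k_{L_3}(x_i,\cdot)-g_i$ is small. With $\psi=\sum c_i\psi_i$ and $g=\sum c_ig_i$, the function $\Delta(\phi+\psi)-f-g$ is small.

For $v=(w,z)$, define
\[
v'=\bigl(w+\phi+\psi,\ (1-\zeta)z\bigr).
\]
The second component vanishes on the support of $\psi$, so $\psi$ enters \eqref{eq:tension} only through $\Delta\psi$. Comparing components in the orthonormal frame, we find
\begin{multline*}
\abs{\tau(v')-\tau(v)-\Delta(\phi+\psi)\partial_w}\\
\leq C\bigl(\phi+\abs{\nabla\phi}+\zeta+\abs{\nabla\zeta}+\abs{\nabla\zeta}^2+\abs{\Delta\zeta}+e^{-\phi}\abs{\nabla\phi}\abs{\nabla\zeta}\bigr),
\end{multline*}
where $C$ does not depend on the four choices. The right-hand side is small; for its last term use \eqref{eq:cross} and the Cauchy--Schwarz inequality.

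In our application $Z$ is a locally finite sum of forces of charges, and we understand the hypothesis on $Z$ to include that $\abs Z$ is bounded on $Y$, locally uniformly in $(x,t)$. Since $v'$ tends to $v$ in measure, $Z(v')-Z(v)$ is then small as well. We have $\nabla b_\xi=-\partial_w$ everywhere, and $\nabla b_{\xi'}=\partial_w$ on the axis $z=0$. Hence (i) holds with $f'=\max(-g,0)$ and $f''=\max(g,0)$.

As for (ii), $v'$ lies in $\cC$ wherever $\psi\neq0$. Elsewhere, $v'$ is obtained from $v$ by a displacement of length at most $C\zeta$ followed by a motion toward $\xi$. The latter does not increase the distance to $\cC$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:higher}]
Start with the map and the charges of Lemma \ref{lem:pin}. Let $(f,a)$ be a charge of maximal size $\sigma$, and let $(x_0,t_0)\in\supp f$. Join $x_0$ to $a(t_0)$ by a path in $\overline{F_{t_0}}$ whose image under $\Phi$ has diameter less than $2\sigma$. By \eqref{eq:second}, there is a local section $a'$ with $\delta(a,a')<\sigma/4$ and $\varphi(a')\neq\varphi(a)$ near $t_0$. Since $\overline{F_{t_0}}$ is a ball, we can push the path slightly into the interior and thicken it. This gives a connected open set $\Omega\Subset F$ containing $x_0$, a nonempty open set $O\subset\Omega$, and a neighborhood $U$ of $t_0$, such that
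\begin{equation}\label{eq:local}
\max\{\delta(x,a),\delta(x,a')\}<
\begin{cases}
3\sigma&\text{on }\Omega\times U,\\
\sigma/2&\text{on }O\times U.
\end{cases}
\end{equation}
Split $f$ into finitely many pieces supported in such sets $\Omega\times U$. Apply Lemma \ref{lem:move} to each piece in turn, with $\xi=\varphi(a)$ and $\xi'=\varphi(a')$. For $Z$ take the sum of the terms $f_i\nabla b_{\varphi(a_i)}$ over all other charges present; it is bounded on $Y$ because $\abs{\nabla b_\xi}=1$. In this way $(f,a)$ is replaced by finitely many charges of size at most $\sigma/2$.

Repeat the operation, always with a charge of maximal size, and require that the error $e_l$ in the $l$-th application of the lemma satisfy $\sup_t\int e_l\leq2^{-l}$. At any stage only finitely many charges exceed a given size, so $\sigma\to0$. By \eqref{eq:local}, each change takes place in a compact subset of $\cX\cap\{\rho<3\sigma\}$. The changes are therefore locally finite in $\cX\cup\cB$. The limit $v_\infty$ is smooth and agrees with the original map $v$ near $\cB$.

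Every point is eventually free of charges, so $\abs{\tau(v_\infty)}\leq\sum e_l$. As each $e_l$ has compact support, this gives Definition \ref{dfn:approx}(i). Fix $\eps>0$. Once $3\sigma<\eps$, \eqref{eq:local} allows us to take $\cC=\cC_\eps(x)$ in Lemma \ref{lem:move}(ii), and the earlier changes are confined to a compact set. Hence
\[
d(v_\infty(x),\cC_\eps(x))\leq d(v(x),\cC_\eps(x))+\sum_le_l(x)
\]
when $\rho(x)$ is small. Since $v$ is controlled, Definition \ref{dfn:approx}(ii) follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:product} and \ref{thm:main}]
The condition is necessary by Proposition \ref{prop:necessary}. Assume that it holds, and put $u=\varphi$ on $\angle X$. By induction on $\abs I\geq1$, we define $u\colon\cX_I\to Y$ so that it is controlled and harmonic on each face, and so that the resulting map $\overline{\cX_I}\to\overline Y$ is continuous.

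Suppose that this has been done for all nonempty proper subsets $J$ of $I$. The set $\cB=\overline{\cX_I}\setminus(\cX_I\cup\angle X)$ is the union of the finitely many relatively closed sets $\overline{\cX_J}\setminus\angle X$, so $u$ is continuous on it. If the faces of type $I$ have dimension two, then $\cB$ is empty and we use Proposition \ref{prop:two}. Otherwise we use Proposition \ref{prop:higher}. In either case we obtain an approximate solution $v$ on $\cX_I$ that extends continuously to $\cB$ by $u$.

Define $u$ on $\cX_I$ by Proposition \ref{prop:correct}. It is controlled, and therefore tends to $\varphi$ at $\angle X$. It remains to check the continuity at $\cB$. Let $x_i\in\cX_I$ tend to $x\in\cB$, and take $g_i$ and $\pi$ from Lemma \ref{lem:translate} in a local trivialization. Then $v\circ g_i\to u\circ\pi$ locally uniformly. By Proposition \ref{prop:correct},
\[
\int_{B(o,1)}d(u\circ g_i,u\circ\pi)\to0.
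\]
The integrand is the distance between two harmonic maps, so the mean value inequality gives $u(x_i)\to u(x)$. This holds along a subsequence of any such sequence, which proves the continuity and completes the induction.

For $I=\Pi$ we obtain a continuous map $u\colon\overline X\to\overline{B^{n+1}}$ that is harmonic, and hence smooth, in $X$. It equals $\varphi$ on $\angle X$ and takes $\overline X\setminus\angle X$ into $B^{n+1}$.
\end{proof}

\end{document}
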